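\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}

\title{Ballisticity of an excited mob in a stationary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the $k$-th of a sequence of excited random walkers, each moving on the cookies left by its predecessors, to have positive speed in a stationary ergodic, bounded and uniformly elliptic environment on $\Z$. The condition is that a capacity, built explicitly from the total drifts of the stacks, has finite expectation. The speed is then within constant factors of the reciprocal of this expectation. No mixing or positivity is assumed, and the criterion is new already for one walker. It follows that the threshold $\delta>k+1$, found by Amir and Orenshtein for i.i.d.\ environments, is valid whenever the strong mixing coefficients are summable. No slower mixing rate suffices, and without uniform ellipticity the drifts do not determine whether the speed is positive.
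\end{abstract}

\section{Introduction}

\subsection{Basic model and notations}
Excited random walk goes back to Benjamini and Wilson \cite{BW}. The one dimensional model with a stack of cookies at every site is due to Zerner \cite{Z}, and \cite{KZs} is a survey.

A cookie environment is an array $\om\in[0,1]^{\Z\times\N}$. On its $i$-th visit to $x$ the walker jumps to $x+1$ with probability $\om(x,i)$, and otherwise to $x-1$. The environment is sampled from a measure $P$ with expectation $E$. We write $\PP_\om,\E_\om$ for the quenched law and expectation, and $\PP,\E$ for the annealed ones. Unless stated otherwise we assume the following.
\begin{itemize}
\item[(SE)] The sequence of stacks $(\om(x,\cdot))_{x\in\Z}$ is stationary and ergodic.
\item[(BD)] There is $M\ge2$ such that a.s.\ $\om(x,i)=\frac12$ for all $x$ and all $i>M$.
\item[(UEL)] There is $\kappa>0$ such that a.s.\ $\kappa\le\om(x,i)\le1-\kappa$ for all $x,i$.
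\end{itemize}
We also refer to three other conditions. (IID) says that the stacks are i.i.d., and (ELL) that all cookies lie in $(0,1)$. (WEL) says that each of the events $\{\om(0,i)>0\ \forall i\}$ and $\{\om(0,i)<1\ \forall i\}$ has positive probability. Put
\[
\delta_x=\sum_{i=1}^M(2\om(x,i)-1),\qquad \delta=E[\delta_0],\qquad S_n=\delta_0+\dots+\delta_{n-1}.
\]

Walkers $X^{(1)},X^{(2)},\dots$ start from $0$ one after the other. Each moves on the leftover environment, obtained by deleting the cookies eaten by all earlier walkers. A recurrent walker leaves no cookies. We shall use two general facts of Amir and Orenshtein \cite[Theorems 1.1 and 1.3]{AO}, which hold under (SE), (BD) and (ELL), and also under (IID), (BD) and (WEL).
\begin{itemize}
\item[(F1)] There is a deterministic $R\in\Z\cup\{\pm\infty\}$ such that a.s.\ the walkers with $k\le|R|$ are transient in the direction of the sign of $R$, and the others are recurrent.
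\item[(F2)] There are constants $v_k$ such that $X^{(k)}_n/n\to v_k$ a.s.
\end{itemize}

\subsection{Motivation and main results}
Under (IID), (BD) and (WEL) the number $\delta$ decides whether the speed vanishes. Basdevant and Singh \cite{BS} and Kosygina and Zerner \cite{KZ} proved that $v_1>0$ if and only if $\delta>2$. The main results of \cite{AO} extend this to the whole mob: $X^{(k)}$ is transient to the right if and only if $\delta>k$, and $v_k>0$ if and only if $\delta>k+1$.

For dependent stacks the picture is different. Mountford, Pimentel and Valle \cite{MPV} found stationary ergodic environments with $\delta$ arbitrarily large and $v_1=0$; see also \cite[Example 5.7]{KZs}. In the positive direction, the leftover environments of \cite{AO} are themselves dependent, and Travers \cite{T} showed that the i.i.d.\ thresholds for one walker persist for a class of uniformly ergodic Markov chains of stacks. The works \cite{KOS,KP,L} treat infinite stacks but keep independence between sites. To our knowledge no criterion for positive speed under (SE) has been available, even for $k=1$. For random walk in an ergodic random environment, by contrast, such a criterion is classical: an explicit function of the environment must be integrable \cite{A}.

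We prove a criterion of this kind. The function is a capacity.

\begin{defi}\label{def:cap}
Fix $k\ge1$ and put $b_x=\delta_x-k+1$. For integers $0\le s\le t$ let
\[
F(s,t)=\exp\Big(\sum_{r=0}^{s-1}\frac{b_r}{t-r}\Big).
\]
Call $\nu:\{0,1,\dots\}\to[0,\infty)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{s=0}^t\nu(s)F(s,t)\le t+1\qquad\text{for all }t\ge0 .
\end{equation}
Then $\Capa_k=\Capa_k(\om)\in[1,\infty]$ is the supremum of $|\nu|=\sum_s\nu(s)$ over admissible $\nu$.
\end{defi}

The supremum may be restricted to finitely supported rational $\nu$, so $\Capa_k$ is measurable.

\begin{theorem}[Exact criterion for ballisticity]\label{thm:main}
Assume (SE), (BD) and (UEL). For every $k\ge1$,
\[
v_k>0\quad\text{if and only if}\quad E[\Capa_k]<\infty .
\]
Moreover, there are $0<c<C<\infty$, depending only on $k$, $M$ and $\kappa$, such that
\[
\frac{c}{E[\Capa_k]}\le\max\{v_k,0\}\le\frac{C}{E[\Capa_k]} .
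\]
\end{theorem}

Negative speed is covered by reflection, which replaces $\delta_x$ by $-\delta_{-x}$. The theorem shows that ballisticity depends only on the law of the sequence $(\delta_x)$, and not on the signs or the order of the cookies in a stack. For the purposes of the criterion, each earlier walker acts as if it had removed exactly one unit of drift from every site. Also $\Capa_k$ increases with $k$, so a walker with zero speed is followed only by walkers with zero speed. This answers \cite[Problem 10.5]{AO} in our setting.

For example, if $b_x\equiv b$ then $F(s,t)$ is of order $((t+1)/(t-s+1))^b$. The constraint with $t=s$ gives $\nu(s)\le C(s+1)^{1-b}$, so the capacity is finite for $b>2$. For $b\le2$ a small multiple of $1/(s+1)$ is admissible, and the capacity is infinite. This is the threshold $\delta>k+1$. The i.i.d.\ theorems of \cite{AO}, including the weakly elliptic case, reduce to this example; see Section \ref{sec:remarks}.

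The same tools identify the transient walkers. Under (UEL) this answers \cite[Problem 10.3]{AO}, whose one walker version was posed in \cite{KZs}. For nonnegative cookies the threshold was found by Zerner \cite{Z}.

\begin{theorem}[Transience]\label{thm:trans}
Assume (SE), (BD) and (UEL). Almost surely $X^{(k)}$ tends to $+\infty$ if $\delta>k$, tends to $-\infty$ if $\delta<-k$, and is recurrent if $|\delta|\le k$.
\end{theorem}

The capacity can be estimated through the lower deviations of $S_n$.

\begin{theorem}[Series tests]\label{thm:tests}
Assume (SE), (BD) and (UEL), and let $0<\gamma\le1$. Consider the condition
\begin{equation}\label{eq:series}
\sum_{n\ge1}n^{\gamma-1}P(S_n\le\lambda n)<\infty .
\end{equation}
\begin{enumerate}
\item[(a)] If $v_k>0$, then $\delta>k+1$ and \eqref{eq:series} holds for every $\lambda<k+1-\gamma$.
\item[(b)] Suppose that $\gamma=1$, or that $\delta_0\ge k+1-\gamma$ a.s. If \eqref{eq:series} holds for some $\lambda>k+1$, then $v_k>0$.
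\end{enumerate}
\end{theorem}

Let $\alpha(n)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\sigma(\delta_x:x\le0)$ and $B\in\sigma(\delta_x:x\ge n)$.

\begin{cor}[Persistence of the i.i.d.\ threshold]\label{cor:mix}
Assume (SE), (BD) and (UEL), and suppose that $\sum_nP(|S_n-n\delta|>\eps n)<\infty$ for every $\eps>0$. Then $v_k\ne0$ if and only if $|\delta|>k+1$, and in that case $v_k$ has the sign of $\delta$. The hypothesis holds whenever $\sum_n\alpha(n)<\infty$.
\end{cor}

Under (UEL) this contains the speed criterion of \cite{T}. It also covers environments with no mixing at all. If $\delta_x$ is a continuous function along an orbit of a uniquely ergodic system, such as an irrational rotation, the terms of the series vanish eventually.

\begin{prop}[Sharpness]\label{prop:sharp}
\begin{enumerate}
\item[(i)] Let $(\alpha_n)$ be positive, nonincreasing and not summable. There are environments satisfying (SE), (BD) and (UEL), with $\alpha(n)\le\alpha_n$ for all $n\ge1$ and with $\delta$ as large as desired, for which $v_k=0$ for all $k$.
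\item[(ii)] For $k<d<k+1$ and $0<a<1$ there is an environment satisfying (SE), (BD) and (UEL), with $\delta>k+1$, $\delta_0\ge d$ and $\alpha(n)\le n^{-a}$, for which $v_k>0$ if $a>k+1-d$ and $v_k=0$ if $a<k+1-d$.
\item[(iii)] There are two environments satisfying (SE), (BD) and (ELL), with the same law of $(\delta_x)$, such that $v_1>0$ in one and $v_1=0$ in the other.
\end{enumerate}
\end{prop}

The proof of Theorem \ref{thm:main} starts from the two branching processes with migration that describe edge crossings \cite{BS,KZ,ABO,AO}. The expected local time of the mob is a sum of extinction probabilities of a branching process whose mean migration at time $x$ is $b_x$. When there is only immigration, zero sets of such processes are random cutout sets (see \cite{FU} for continuous state space). For those, hitting probabilities are related to capacities by the second moment method, as in Kahane \cite{K} and Benjamini, Pemantle and Peres \cite{BPP}. Here $b_x$ takes both signs, and the kernel $F$ does not come from a Green function. We get around this by applying the second moment method to exponential martingales, one for each ladder block of the partial sums of $(b_x)$.

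\subsection{Structure of the paper}
Section \ref{sec:arrows} expresses $v_k$ through a stationary sequence of downcrossing numbers. Section \ref{sec:forward} introduces the dual process and its martingales. In Section \ref{sec:cap} we compare local time with capacity and prove Theorem \ref{thm:main}. Theorems \ref{thm:trans} and \ref{thm:tests} are proved in Sections \ref{sec:trans} and \ref{sec:tests}, and Corollary \ref{cor:mix} and Proposition \ref{prop:sharp} in Section \ref{sec:examples}. Section \ref{sec:remarks} contains remarks and open problems.

The letters $c,C$ denote positive finite constants that may change from line to line. In Sections \ref{sec:arrows}--\ref{sec:cap} they depend only on $k,M,\kappa$, and on the parameters $\beta,\beta'$ where these appear.

\section{Arrows and downcrossings}\label{sec:arrows}

As in \cite{HS,AO}, given $\om$ we place independent arrows at each site, the $i$-th arrow at $x$ pointing right with probability $\om(x,i)$. Every jump follows the lowest unused arrow at the current site. The stacks of cookies and arrows together form a stationary ergodic sequence, being a factor of the product of $P$ with an i.i.d.\ sequence.

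For $j\ge1$ let $L_x(j)$ be the number of left arrows below the $j$-th right arrow at $x$, and let $R_x(j)$ be the number of right arrows below the $j$-th left arrow. For $i,j\ge1$,
\begin{equation}\label{eq:dual}
L_x(j)\ge i\iff R_x(i)<j .
\end{equation}
Let $\zeta_x$ be the number of right arrows among the first $M$, so that $2\E_\om\zeta_x=M+\delta_x$. For $j\ge M$ we have in law
\begin{equation}\label{eq:law}
L_x(j)=M-\zeta_x+\sum_{i=1}^{j-\zeta_x}g_i,\qquad R_x(j)=\zeta_x+\sum_{i=1}^{j-M+\zeta_x}g_i,
\end{equation}
where the $g_i$ are independent of $\zeta_x$ and i.i.d.\ with generating function $1/(2-s)$. In particular
\begin{equation}\label{eq:mom}
\E_\om L_x(j)=j-\delta_x,\qquad \Var_\om L_x(j)\le2j+M^2\qquad(j\ge M).
\end{equation}

Define $D^{k,n}_n=0$ and $D^{k,n}_x=L_x(D^{k,n}_{x+1}+k)$ for $x<n$. As in the scheme of Loynes \cite{Lo}, these numbers increase with $n$. Their limits $D^k_x\in\{0,1,\dots,\infty\}$ form a stationary ergodic sequence with
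\[
D^k_x=L_x(D^k_{x+1}+k),
\]
where $L_x(\infty)=\infty$. Finiteness of $D^k_0$ is a shift invariant event, so $D^k$ is either a.s.\ finite or a.s.\ infinite. Note that $D^k_x$ depends only on the arrows at sites $\ge x$, and increases with $k$. Set $D^0\equiv0$.

\begin{lemma}\label{lem:speed}
Assume (SE), (BD) and (ELL). The first $k$ walkers all tend to $+\infty$ a.s.\ if and only if $D^k$ is finite. In that case, with $\Delta_x=D^k_x-D^{k-1}_x$,
\[
v_k=\frac1{1+2\E\Delta_0}.
\]
\end{lemma}

\begin{proof}
Write $D=D^k$, and let $J_x$ be the total number of left jumps from $x$ made by the $k$ walkers. Suppose that they all tend to $+\infty$. For $x\ge0$ they jump $J_{x+1}+k$ times from $x$ to $x+1$, and the last arrow they use at $x$ points right. So $J_x=L_x(J_{x+1}+k)$, and monotonicity of $L_x$ gives $D_x\le J_x<\infty$ for $x\ge0$.

Conversely, let $D$ be finite and put $n_x=D_x+D_{x+1}+k$. The lowest $n_x$ arrows at $x$ consist of $D_x$ left arrows and $D_{x+1}+k$ right arrows. Suppose that some jump uses a higher arrow, and consider the first such jump, from $x$ say. Before it there were at most $D_{x+1}$ jumps from $x+1$ to $x$. If $x>0$, there were at most $D_x+k$ jumps from $x-1$ to $x$. If $x\le0$, each jump from $x-1$ to $x$ was preceded by a reverse jump of the same walker, so there were at most $D_x$ of them, and at most $k$ walkers started at $x$. In both cases $x$ has received at most $n_x$ visits including the present one, a contradiction. Thus all local times are finite and $J_x\le D_x$ for all $x$.

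By ellipticity $\PP(D_0=0)>0$, so the zeros of $D$ have positive density on both half lines. No walker jumps left from a zero. Hence all $k$ walkers tend to $+\infty$, and $J_x=D_x$ for $x\ge0$.

Applying this also to $k-1$, we see that $X^{(k)}$ makes $\Delta_x$ left jumps from $x\ge0$. If $n>0$ is a zero of $D$, the hitting time of $n$ by $X^{(k)}$ is therefore $T_n=n+2\sum_{0\le x<n}\Delta_x+O(1)$, where the last term accounts for the finitely many left jumps from negative sites. So $T_n/n\to1+2\E\Delta_0\in[1,\infty]$ along the zeros. The ratio of consecutive zeros tends to $1$, and between their hitting times the walker lies between them. The formula follows.
\end{proof}

The next lemma says that the $k$-th walker cannot be much faster than the mob ahead of it.

\begin{lemma}\label{lem:last}
If $D^k$ is finite, then $\E D^k_0\le C(1+\E\Delta_0)$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$, and it suffices to bound the mean of $D=D^{k-1}$. We have
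\[
\Delta_x=L_x(D_{x+1}+k+\Delta_{x+1})-L_x(D_{x+1}+k-1).
\]
Condition on $\om$ and on the arrows at all sites other than $x$. On $\{D_{x+1}\ge M\}$, the variable $\Delta_x$ is determined by fair arrows above those that determine $D_x$. It is thus independent of $D_x$ and has mean $\Delta_{x+1}+1$. Let $B_n=\{D_1,\dots,D_n\ge M\}$, with $B_0$ the whole space. Since $B_x$ depends on the arrows at $x$ only through $D_x$,
\[
\E[\Delta_x;B_x]\ge\E[\Delta_x;B_{x+1}]=\E[\Delta_{x+1};B_{x+1}]+\PP(B_{x+1})\qquad(x\ge0).
\]
Hence $\E\Delta_0\ge\sum_{n\ge1}\PP(B_n)$.

Now condition on $\om$ and $D_n=z$, and run $D_n,D_{n-1},\dots,D_1$ until it first falls below $M$. By \eqref{eq:mom} the stopped process has drift bounded by $C$ per step and mean at most $z+Cn$. Its martingale part therefore has variance at most $Cn(z+n)$. If $z\ge C_0n$ with $C_0$ a large constant, Kolmogorov's inequality bounds the probability of falling below $M$ by $Cn(z+n)/(z-M-Cn)^2\le\frac12$. So $\PP(B_n)\ge\frac12\PP(D_0\ge C_0n)$, and summing over $n$ completes the proof.
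\end{proof}

\section{The forward process and its martingales}\label{sec:forward}

In this section $k$ is fixed and $\om$ is any fixed environment obeying the bounds in (BD) and (UEL). Put $K=M+k-1$, so that $|b_x|\le K$. Following \cite{AO}, let
\[
Z_0=z,\qquad Z_{x+1}=R_x(Z_x-k+1),
\]
up to the time $\tau=\inf\{x\ge0:Z_x<k\}$. Write $\PP_z$ for the quenched law of this process, and define
\[
\sigma=\inf\{x\ge0:Z_x<K\}\le\tau,\qquad \pi(s)=\sum_{z\ge0}\PP_z(\sigma=s),\qquad \Pi=\sum_{s\ge0}\pi(s).
\]

\begin{lemma}[Duality]\label{lem:dual}
For all $z\ge0$,
\[
\kappa^M\PP_z(\sigma<\infty)\le\PP_\om(D^k_0+k>z)\le\PP_z(\sigma<\infty).
\]
In particular $\kappa^M\Pi\le k+\E_\om D_0^k\le\Pi$.
\end{lemma}

\begin{proof}
For $x<\min\{\tau,n\}$, \eqref{eq:dual} shows that $D^{k,n}_x+k>Z_x$ if and only if $D^{k,n}_{x+1}+k>Z_{x+1}$. This inequality holds at $x=\tau$ if $\tau\le n$, and fails at $x=n$ if $\tau>n$. So $D^k_0+k>z$ if and only if $\tau<\infty$. Finally, if $\sigma<\infty$ and the first $M$ arrows at site $\sigma$ point left, then $\tau\le\sigma+1$.
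\end{proof}

The generating function $1/(2-s)$ maps $\theta_u=1-1/u$ to $\theta_{u+1}$, a fact already used in \cite{BS}. So by \eqref{eq:law}, for integers $z\ge K$ and $u\ge1$,
\begin{equation}\label{eq:gen}
\E_\om\big[\theta_u^{R_x(z-k+1)}\big]=\theta_{u+1}^z\,\psi_x(u),\qquad \psi_x(u)=\E_\om\big[\theta_u^{\zeta_x}\theta_{u+1}^{\zeta_x-K}\big],
\end{equation}
with $0^0=1$. We have $\kappa^M\le\psi_x(u)\le2^K$. Since $2\E_\om\zeta_x-K=b_x$, we also have $\log\psi_x(u)=-b_x/u+O(u^{-2})$. Consequently
\begin{equation}\label{eq:Phi}
\Phi(x,t):=\prod_{r=0}^{x-1}\psi_r(t-r)^{-1}\quad\text{satisfies}\quad cF(x,t)\le\Phi(x,t)\le CF(x,t).
\end{equation}
For $0\le x\le t$ set
\[
m^t_x=\theta_{t-x+1}^{Z_x}\,\Phi(x,t).
\]
By \eqref{eq:gen}, $(m^t_{x\wedge\sigma})_{0\le x\le t}$ is a bounded martingale under $\PP_z$. Its initial value is $(t/(t+1))^z$, and the sum of these values over $z\ge0$ is $t+1$.

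\begin{lemma}\label{lem:kernel}
For all $z,t\ge0$,
\begin{equation}\label{eq:kernelz}
\Big(\frac t{t+1}\Big)^z\le C\sum_{s=0}^t\PP_z(\sigma=s)F(s,t),
\end{equation}
and
\begin{equation}\label{eq:kernel}
c(t+1)\le\sum_{s=0}^t\pi(s)F(s,t)\le C(t+1).
\end{equation}
\end{lemma}

\begin{proof}
Stop $m^t$ at $\sigma\wedge t$. On $\{\sigma>t\}$ the stopped value is $0$, because $\theta_1=0$ and $Z_t\ge1$. On $\{\sigma=s\}$ with $s\le t$ it is at most $CF(s,t)$. This proves \eqref{eq:kernelz}, and summing over $z$ gives the lower bound in \eqref{eq:kernel}.

For the upper bound, stop $m^{t+1}$ at $\sigma\wedge t$. On $\{\sigma=s\}$ with $s\le t$ its value is at least $2^{-K}\Phi(s,t+1)\ge cF(s,t)$, since $F(s,t)\le e^KF(s,t+1)$. Now sum over $z$.
\end{proof}

We need one deterministic property of the kernel.

\begin{lemma}\label{lem:abel}
Let $\beta\ge0$ and $q\ge0$, and suppose that $\sum_{r=x}^{q-1}(b_r-\beta)\ge0$ for all $0\le x\le q$. Then for $0\le s\le s'\le q\le t$,
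\[
\frac{F(s',t)}{F(s,t)}\ge c\Big(\frac{t-s+1}{t-s'+1}\Big)^\beta .
\]
If instead all these sums are $\le0$, the reverse inequality holds with $C$ in place of $c$.
\end{lemma}

\begin{proof}
Let $B_x=\sum_{r=x}^{q-1}(b_r-\beta)$ and $w_r=1/(t-r)$. For $s<s'$, summation by parts gives
\[
\sum_{r=s}^{s'-1}(b_r-\beta)w_r=B_sw_s+\sum_{r=s+1}^{s'-1}B_r(w_r-w_{r-1})-B_{s'}w_{s'-1}.
\]
The last term is at most $K+\beta$ in absolute value, and the others have the sign of the $B_x$. It remains to note that $\sum_{r=s}^{s'-1}w_r$ differs from $\log\frac{t-s+1}{t-s'+1}$ by at most $1$.
\end{proof}

\begin{lemma}[Stretches of weak drift]\label{lem:weak}
Let $\beta>0$, $\beta\ne1$ and $\beta'<\beta$. If $\ell\ge1$ and $\sum_{r=0}^{\ell-1}b_r\le\beta'\ell$, then for all $z\ge0$,
\[
\PP_z(\sigma<\infty)\ge c\,\ell^{\,1-\max\{\beta,1\}}e^{-Cz/\ell}.
\]
In particular $\Pi\ge c\,\ell^{\,2-\max\{\beta,1\}}$.
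\end{lemma}

\begin{proof}
The sequence $W_t=\sum_{r=0}^{t-1}(b_r-\beta)$ has steps bounded by $K+\beta$, and $W_\ell\le-(\beta-\beta')\ell$. So it reaches a new strict minimum at no fewer than $\eta\ell$ times $t\in[1,\ell]$, where $\eta=(\beta-\beta')/(K+\beta)$. Let $\mathcal T$ be the set of these times with $t\ge\eta\ell/2$. Then $|\mathcal T|\ge\eta\ell/2$.

For $t\in\mathcal T$, Lemma \ref{lem:abel} with $q=t$ gives $F(s,t)\le C\ell^\beta(t-s+1)^{-\beta}$ for all $s\le t$. Summing \eqref{eq:kernelz} over $t\in\mathcal T$, we get
\[
\frac{\eta\ell}2e^{-2z/(\eta\ell)}\le C\,\PP_z(\sigma<\infty)\,\ell^\beta\sum_{u=1}^{\ell+1}u^{-\beta}\le C\,\PP_z(\sigma<\infty)\,\ell^{\max\{\beta,1\}}.\qedhere
\]
\end{proof}

\section{Local time and capacity}\label{sec:cap}

The following estimate does not involve stationarity.

\begin{theorem}\label{thm:quenched}
For every environment $\om$ obeying the bounds in (BD) and (UEL),
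\[
c\,\Capa_k(\om)\le k+\E_\om D^k_0\le C\,\Capa_k(\om).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dual} we may replace the middle term by $\Pi$. By \eqref{eq:kernel} the function $\pi/C$ is admissible, so $\Pi\le C\Capa_k$. It remains to show that $\Pi\ge c|\nu|$ for every finitely supported admissible $\nu\ne0$.

\emph{Step 1: ladder blocks.} Let $0=t_0<t_1<\cdots$ be the times $q\ge0$ such that $\sum_{r=x}^{q-1}b_r\ge0$ for all $0\le x\le q$. These are the weak record times of the partial sums of $(b_r)$. Put $I_i=[t_i,t_{i+1})$ and $\rho_i=t_{i+1}-t_i$. The sums $\sum_{r=t_i}^{t_i+\ell-1}b_r$ are negative for $1\le\ell<\rho_i$. We claim that
\begin{equation}\label{eq:deadly}
\text{the process started at time $t_i$ from $y$ has $\sigma<\infty$ with probability}\ \ge ce^{-Cy/\rho_i}.
\end{equation}
For $2\le\rho_i<\infty$ apply Lemma \ref{lem:weak} to the shifted environment, with $\beta'=0$, $\beta=\frac12$ and $\ell=\rho_i-1$. For $\rho_i=1$ use the fact that the first $y$ arrows at $t_i$ all point left with probability at least $\kappa^M2^{-y}$.

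If there is a last record time $t_i$, Lemma \ref{lem:weak} applies there with every $\ell$. Then $\PP_z(\sigma<\infty)\ge c$ for all $z$, and $\Pi=\infty$. We may therefore assume that all $t_i$ are finite.

Let $\mu=\sum_{z\ge0}\PP_z$. This is a $\sigma$-finite measure with $\mu(\sigma<\infty)=\Pi$, and we write $\mu[\cdot]$ for its integral. Define
\[
\xi_i=m^{t_{i+1}}_{t_i\wedge\sigma},\qquad N=\sum_i\frac{\nu(I_i)}{t_{i+1}+1}\,\xi_i ,
\]
where $\nu(I)=\sum_{s\in I}\nu(s)$. By the martingale property, $\mu[\xi_i]=t_{i+1}+1$.

\emph{Step 2: first moment.} Fix $i$, and put $t=t_{i+1}$ and $u=\rho_i+1\le t+1$. We compare $m^t$ with $m^{t+u}$ at time $t_i$. We have $\theta_u/\theta_{2u}\le e^{-1/(2u)}$. Also
\[
\log\frac{F(t_i,t)}{F(t_i,t+u)}\le K\sum_{j\ge u}\Big(\frac1j-\frac1{j+u}\Big)\le K .
\]
So for $A>0$, on the event $H=\{\sigma>t_i,\ Z_{t_i}>Au\}$ we have $\xi_i\le Ce^{-A/2}m^{t+u}_{t_i\wedge\sigma}$. Hence
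\[
\mu[\xi_i;H]\le Ce^{-A/2}(t+u+1)\le\tfrac12(t+1),
\]
once $A$ is fixed as a large constant. Outside $H$, the conditional probability of $\{\sigma<\infty\}$ given the process up to time $t_i\wedge\sigma$ is at least $c$, by \eqref{eq:deadly}. Thus $\mu[\xi_i;\sigma<\infty]\ge c(t_{i+1}+1)$, and
\begin{equation}\label{eq:first}
\mu[N;\sigma<\infty]\ge c|\nu| .
\end{equation}

\emph{Step 3: second moment.} Let $i\le j$. Given the process up to time $t_i\wedge\sigma$, the conditional mean of $\xi_j$ is
\[
m^{t_{j+1}}_{t_i\wedge\sigma}\le CF(t_i\wedge\sigma,t_{j+1})\le C\min_{s\in I_i}F(s,t_{j+1}).
\]
The second inequality is Lemma \ref{lem:abel} with $\beta=0$ and $q=t=t_{j+1}$. Therefore
\[
\frac{\nu(I_i)}{t_{i+1}+1}\,\mu[\xi_i\xi_j]\le C\sum_{s\in I_i}\nu(s)F(s,t_{j+1}).
\]
By \eqref{eq:adm}, the sum of the right side over $i\le j$ is at most $C(t_{j+1}+1)$. It follows that $\mu[N^2]\le C\sum_j\nu(I_j)=C|\nu|$.

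By \eqref{eq:first} and the Cauchy--Schwarz inequality, $c|\nu|^2\le\mu[N^2]\,\Pi\le C|\nu|\,\Pi$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:quenched}, $E[\Capa_k]$ is within constant factors of $k+\E D^k_0$. If $D^k$ is finite, Lemmas \ref{lem:speed} and \ref{lem:last} and the bound $\Delta_0\le D_0^k$ show that the same is true of $1/v_k$. If $D^k$ is infinite, then $E[\Capa_k]=\infty$. In this case $X^{(k)}$ is not transient to the right, by Lemma \ref{lem:speed} and (F1), so $v_k\le0$.
\end{proof}

\section{Right transience of the walkers}\label{sec:trans}

The argument of this section is a balance of drift, in the spirit of \cite{Z}.

\begin{proof}[Proof of Theorem \ref{thm:trans}]
By (F1), Lemma \ref{lem:speed} and reflection, it suffices to show that $D^k$ is finite if and only if $\delta>k$.

Suppose that $D^k$ is infinite. The numbers $e_n=\E D^{k,n}_0$ are finite and nondecreasing, and $\E D^{k,n}_1=e_{n-1}$. The quantity $\E_\om L_0(j)-j$ is bounded, and equals $-\delta_0$ for $j\ge M$. Since $D^{k,n}_1\to\infty$ a.s., we obtain $e_n-e_{n-1}\to k-\delta$. Thus $\delta\le k$.

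Suppose now that $D^k$ is finite. Construct $\tilde D$ in the same way as $D^k$, but with terminal value $M-1$ and the recursion
\[
\tilde D_x=\max\{M-1,L_x(\tilde D_{x+1}+k)\}.
\]
The proof of Lemma \ref{lem:dual} shows that $\tilde D_0+k>z$ if and only if $\sigma<\infty$ for the process started from $z$. Hence $\PP_\om(\tilde D_0+k>z)\le\kappa^{-M}\PP_\om(D^k_0+k>z)$, and $\tilde D$ is finite. Write $Y=\tilde D_1$ and $Y'=L_0(Y+k)$. Then $\tilde D_0=Y'+p$, where $p=(M-1-Y')^+$ is bounded. By ellipticity $\E p>0$.

For $\eps>0$ define the bounded function $f$ by $f(y)=y$ on $[0,M]$ and
\[
f'(y)=\Big(1-\eps\log\frac{y+1}{M+1}\Big)^+\qquad(y\ge M).
\]
Then $f(\tilde D_0)=f(Y')+p$ and $|f''(y)|\le\eps/(y+1)$. Taylor's formula with integral remainder gives
\[
|f(Y')-f(Y)-f'(Y)(Y'-Y)|\le\eps\,\frac{(Y'-Y)^2}{Y+1}.
\]
Since $Y+k\ge M$, \eqref{eq:mom} applies. Together with stationarity it yields
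\[
0=\E f(\tilde D_0)-\E f(\tilde D_1)=\E p+\E[f'(Y)(k-\delta_0)]+O(\eps).
\]
Letting $\eps\to0$ we get $\delta-k=\E p>0$.
\end{proof}

\section{Series tests for positive speed}\label{sec:tests}

From now on constants may depend on $P$ and on the parameters of the statement being proved. By Sections \ref{sec:forward} and \ref{sec:cap}, the conditions $v_k>0$, $E[\Pi]<\infty$ and $E[\Capa_k]<\infty$ are equivalent. Put $\beta'=\lambda-k+1$, so that $S_n\le\lambda n$ means $\sum_{r=0}^{n-1}b_r\le\beta'n$.

\begin{proof}[Proof of Theorem \ref{thm:tests}(a)]
Assume $E[\Pi]<\infty$. Here $\beta'<2-\gamma$. Take $\beta=2-\gamma$ if $\gamma<1$, and any $\beta\in(\max\{\beta',0\},1)$ if $\gamma=1$. By Lemma \ref{lem:weak}, $\Pi\ge cn^\gamma$ whenever $S_n\le\lambda n$. Hence $\sum_nn^{\gamma-1}\mathbf 1_{\{S_n\le\lambda n\}}\le C\Pi$, which gives \eqref{eq:series}.

To prove that $\delta>k+1$, define for integers $s\le t$
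\[
G(s,t)=\exp\Big(-\sum_{r=s}^{t-1}\frac{b_r}{t-r}\Big),\qquad Q_t=\sup_{s\le t}\,(t-s+1)^{3/2}G(s,t)\ge1 .
\]
The sequence $(Q_t)$ is stationary. Let $B_u=\sum_{j=1}^u(b_{-j}-\frac32)$. Summation by parts gives, for $n\ge1$,
\[
\log\big((n+1)^{3/2}G(-n,0)\big)\le C-\frac{B_n}n-\sum_{u=1}^{n-1}\frac{B_u}{u(u+1)}\le C+C\sum_{u\ge1}\frac{\mathbf 1_{\{B_u<0\}}}u .
\]
Now $P(B_u<0)\le P(S_u\le(k+\frac12)u)$. So the first part of the proof, with $\gamma=\frac14$, shows that $E[\log Q_0]<\infty$.

Multiply the lower bound in \eqref{eq:kernel} by $G(0,t)/Q_t$ and sum over $t$. Since $F(s,t)G(0,t)=G(s,t)$,
\[
\sum_{t\ge0}(t+1)\frac{G(0,t)}{Q_t}\le C\sum_{s\ge0}\pi(s)\sum_{t\ge s}(t-s+1)^{-3/2}\le C\Pi .
\]
By Jensen's inequality,
\[
E\Big[\frac{G(0,t)}{Q_t}\Big]\ge\exp\Big(-E[b_0]\sum_{u=1}^t\frac1u-E[\log Q_0]\Big)\ge c(t+1)^{k-1-\delta}.
\]
Thus $\sum_t(t+1)^{k-\delta}<\infty$, that is, $\delta>k+1$.
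\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tests}(b)]
Here $\beta'>2$. Fix $\beta\in(2,\beta')$. The ergodic theorem and \eqref{eq:series} force $\delta\ge\lambda$, so $E[b_0]>\beta$. Call $q\in\Z$ a record if $\sum_{r=x}^{q-1}(b_r-\beta)\ge0$ for all $x\le q$. The records form a stationary set that is a.s.\ unbounded in both directions. They divide $\Z$ into blocks $[q,q')$. Let $\rho(x)$ be the length of the block containing $x$.

We first show that $E[\rho(0)^\gamma]<\infty$. A block $I$ of length $\rho$ satisfies $\sum_{r\in I}b_r\le\beta\rho+K$, so
\[
\sum_{x\in I}\ \sum_{r=x}^{x+n-1}b_r\le n\beta\rho+Kn^2 .
\]
If $\varphi$ is the fraction of $x\in I$ whose inner sum is at most $\beta'n$, then $\beta'(1-\varphi)-K\varphi\le\beta+Kn/\rho$. Hence $\varphi\ge c$ whenever $\rho\ge An$, where $A=2K/(\beta'-\beta)$. By the ergodic theorem $P(S_n\le\lambda n)\ge cP(\rho(0)\ge An)$, and \eqref{eq:series} gives the claim.

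Let $\nu$ be admissible, extended by zero to negative integers, and suppose first that $\gamma=1$. Consider a block $I=[q,q')$ of length $\rho$ with $q'>0$, and put $t=q'+\rho$. Lemma \ref{lem:abel}, applied at the record $q'$, gives $F(s,t)\ge c((t+1)/\rho)^\beta$ for all $s\in I$ with $s\ge0$. So \eqref{eq:adm} implies $\nu(I)\le C\rho\,(\rho/(t+1))^{\beta-1}$. Treating the block that contains $0$ separately, we obtain
\[
\Capa_k\le C\rho(0)+C\sum_{s\ge0}\Big(\frac{\rho(s)}{s+\rho(s)}\Big)^{\beta-1}.
\]
When taking expectations we may replace $\rho(s)$ by $\rho(0)$ in each term. As $\beta-1>1$, this gives $E[\Capa_k]\le CE[\rho(0)]<\infty$.

Suppose now that $\gamma<1$, so that $b_r\ge2-\gamma$ for all $r$. Then always $F(s,s)\ge c(s+1)^{2-\gamma}$. If $s\ge\rho(s)$, the block of $s$ starts at some $q\ge0$, and Lemma \ref{lem:abel} at the record $q$ gives
\[
F(s,s)\ge c\Big(\frac{s+1}{s-q+1}\Big)^\beta(s-q+1)^{2-\gamma}\ge c(s+1)^\beta\rho(s)^{2-\gamma-\beta}.
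\]
Since $\nu(s)\le(s+1)/F(s,s)$, it follows that
\[
\Capa_k\le C\sum_{s\ge0}(s+1)^{\gamma-1}\min\Big\{1,\frac{\rho(s)}{s+1}\Big\}^{\beta-2+\gamma}.
\]
As before, $E[\Capa_k]\le CE[\rho(0)^\gamma]<\infty$.
\end{proof}

\section{Mixing environments and examples}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:mix}]
The first assertion follows from Theorem \ref{thm:tests} with $\gamma=1$, and reflection. The second is a known type of estimate for bounded mixing sequences (compare \cite{B}), and we include a short proof.

Ibragimov's inequality \cite{I} gives $|\operatorname{Cov}(\delta_0,\delta_n)|\le4M^2\alpha(n)$, so $\Var S_m\le Cm$. Cut $[0,n)$ into $q$ intervals of length $m=\lfloor n/q\rfloor$ and a remainder shorter than $q$. Call an interval bad if the average of $\delta_x$ over it differs from $\delta$ by more than $\eps/2$. This has probability at most $C/m$. Fix $q$ large in terms of $M/\eps$. For large $n$, the event $|S_n-n\delta|>\eps n$ requires three bad intervals, two of which are at distance at least $m$. Its probability is therefore at most $q^2(C/m^2+\alpha(m))$, which is summable in $n$.
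\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(i) and (ii)]
Let $A(n)$, $n\ge0$, be nonincreasing with $A(0)\le\frac12$ and $A(n)\to0$. Put $p_j=(A(j-1)-A(j))/j$, so that $A(n)=\sum_{j>n}jp_j$. Mark each interval $[x,x+j)$ independently with probability $p_j$. Fix $0\le d\le M/2$. Give each site $M$ equal cookies, of total drift $d$ if the site lies in a marked interval and of total drift $M/2$ otherwise. This environment satisfies (SE), (BD) and (UEL), and $\delta\ge M/4$. In particular $v_k\ge0$ for all $k$.

The stacks at sites $\ge n$ agree with those produced by the intervals starting to the right of $0$, unless some marked interval contains both $0$ and $n$. That has probability at most $A(n)$, so $\alpha(n)\le A(n)$. On the other hand, a single marked interval may cover $[0,n)$, so
\begin{equation}\label{eq:trap}
P(S_n\le dn)\ge1-\exp\Big(-\sum_{j\ge n}(j-n+1)p_j\Big)\ge\tfrac14A(2n).
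\end{equation}

For (i) take $d=0$, $A(0)=\frac12$ and $A(n)=\min\{\alpha_n,1/(n+2)\}$. By Cauchy's condensation test $\sum_nA(2n)=\infty$. So \eqref{eq:series} fails for $\gamma=1$ and $\lambda=0$, and Theorem \ref{thm:tests}(a) gives $v_k=0$ for every $k$.

For (ii) take $A(n)=\frac12(n+1)^{-a}$ and $M>4(k+1)$. If $a<k+1-d$, then by \eqref{eq:trap} condition \eqref{eq:series} fails for $\gamma=a$ and $\lambda=d$, so $v_k=0$. Now let $a>k+1-d$. We have $\Var S_n\le Cn^{2-a}$, so $P(S_n\le\lambda n)\le Cn^{-a}$ for each $\lambda<\delta$. Theorem \ref{thm:tests}(b) with $\gamma=k+1-d$ gives $v_k>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(iii)]
Tile $\Z$ by a stationary renewal sequence of blocks. Each block consists of a trap of $\ell$ sites followed on the right by one good site, where the $\ell$'s are i.i.d.\ with $\ell\ge n$ having probability $n^{-5/4}$. Let $\bar\ell$ be their mean and fix $M>4+8\bar\ell$. Good sites carry $M$ cookies of strength $\frac34$. In the first environment each trap site carries the two cookies $(\frac34,\frac34)$. In the second it carries $(1-\eps,\frac12+\eps)$, with $\eps=1/(4\ell)$. In both, the drift at a trap site is $1$.

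The first environment satisfies (UEL) and $P(S_n\le n)\ge cn^{-1/4}$. Theorem \ref{thm:tests}(a) with $\gamma=\frac12$ and $\lambda=1$ gives $v_1=0$.

In the second, follow the recursion $y\mapsto y'=L_x(y+1)$ from right to left. At a good site \eqref{eq:mom} gives
\[
\E_\om y'\le y+C,\qquad \E_\om y'^2\le y^2-(M-4)y+C .
\]
At a trap site, \eqref{eq:mom} with two cookies applies for $y\ge1$. For $y=0$ we have $y'=0$ with probability $1-\eps$, and otherwise $y'$ is stochastically at most $1+g_1$. Hence
\[
\E_\om y'\le y+2\eps,\qquad \E_\om y'^2\le y^2+8y+6\eps .
\]
So in a trap entered with value $y$ the mean stays below $y+1$, and the second moment on exit is at most $y^2+8\ell(y+1)+2$.

Let $Y_j$ be the value after $j$ independent blocks, with $Y_0=0$. Then
\[
\E Y_{j+1}^2\le\E Y_j^2-(M-4-8\bar\ell)\,\E Y_j+C .
\]
Thus $\sum_{j<n}\E Y_j\le Cn$. Since $\E Y_j$ is nondecreasing, it is bounded. Its limit is the mean of $D^1$ at the entrance to a typical block, and that entrance value is independent of the length of the block. So the sum of $D^1$ over a typical block has mean at most $C(\bar\ell+1)$. Hence $\E D^1_0<\infty$, and $v_1>0$ by Lemma \ref{lem:speed}.
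\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

\subsection{Remarks}
\begin{enumerate}
\item The proofs of Theorems \ref{thm:main}--\ref{thm:tests} never use independence among the first $M$ arrows at a site. They use that different sites are independent under $\PP_\om$, and that the arrows above level $M$ are fair and independent of the rest. They also use that the first $M$ arrows all point left, or all point right, with probabilities bounded below. Under (IID), (BD) and (WEL) the annealed measure has these properties. We may then use it in place of $\PP_\om$, with $\delta_x\equiv\delta$, and we recover the transience and speed criteria of \cite{AO}.

\item The upper bound in Theorem \ref{thm:quenched} uses $\psi_x(u)$ only for $u\ge2$, where no ellipticity is needed. So under (SE), (BD) and (ELL) alone, $E[\Capa_k]<\infty$ still implies $v_k>0$, and Theorem \ref{thm:tests}(b) still holds. By Proposition \ref{prop:sharp}(iii) the converse implication fails.

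\item Let $\delta_*$ be the supremum of those $\lambda$ for which $\sum_nP(S_n\le\lambda n)<\infty$. By Theorem \ref{thm:tests}, $v_k>0$ if $\delta_*>k+1$, and $v_k\le0$ if $\delta_*<k$. So $\delta_*$ determines the number of right ballistic walkers up to a bounded error. The environments of Proposition \ref{prop:sharp}(ii) have $\delta_*=d$, so every value of $\delta_*$ in $(k,k+1)$ is compatible with both $v_k>0$ and $v_k=0$.
\end{enumerate}

\subsection{Open problems}
We have not treated unbounded stacks. Letterhos \cite{L} showed that for these the total drift does not decide transience at $\delta=1$, so the depth at which drift is stored can matter.

\begin{problem}
Suppose that $\sum_{i>n}|2\om(x,i)-1|\le\eps_n$ a.s., where $\eps_n$ is deterministic and $\sum_n\eps_n/n<\infty$. Does Theorem \ref{thm:main} hold with this condition in place of (BD)?
\end{problem}

The kernel $F$ is not symmetric under reversal of space.

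\begin{problem}
Can $E[\Capa_k]$ be finite for a bounded stationary ergodic sequence $(\delta_x)$ and infinite for the reversed sequence $(\delta_{-x})$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{A} S. Alili, Asymptotic behaviour for random walks in random environments, \emph{J. Appl. Probab.} 36 (1999), 334--349.
\bibitem{ABO} G. Amir, N. Berger and T. Orenshtein, Zero-one law for directional transience of one dimensional excited random walks, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 47--57.
\bibitem{AO} G. Amir and T. Orenshtein, Excited mob, \emph{Stochastic Process. Appl.} 126 (2016), 439--469. Numbering refers to arXiv:1307.6052.
\bibitem{BS} A.-L. Basdevant and A. Singh, On the speed of a cookie random walk, \emph{Probab. Theory Related Fields} 141 (2008), 625--645.
\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres, Martin capacity for Markov chains, \emph{Ann. Probab.} 23 (1995), 1332--1346.
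\bibitem{BW} I. Benjamini and D. B. Wilson, Excited random walk, \emph{Electron. Comm. Probab.} 8 (2003), 86--92.
\bibitem{B} H. Berbee, Convergence rates in the strong law for bounded mixing sequences, \emph{Probab. Theory Related Fields} 74 (1987), 255--270.
\bibitem{FU} C. Foucart and G. Uribe Bravo, Local extinction in continuous-state branching processes with immigration, \emph{Bernoulli} 20 (2014), 1819--1844.
\bibitem{HS} M. Holmes and T. S. Salisbury, A combinatorial result with applications to self-interacting random walks, \emph{J. Combin. Theory Ser. A} 119 (2012), 460--475.
\bibitem{I} I. A. Ibragimov, Some limit theorems for stationary processes, \emph{Theory Probab. Appl.} 7 (1962), 349--382.
\bibitem{K} J.-P. Kahane, Recouvrements al\'eatoires et th\'eorie du potentiel, \emph{Colloq. Math.} 60/61 (1990), 387--411.
\bibitem{KP} E. Kosygina and J. Peterson, Excited random walks with Markovian cookie stacks, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 1458--1497.
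\bibitem{KZ} E. Kosygina and M. P. W. Zerner, Positively and negatively excited random walks on integers, with branching processes, \emph{Electron. J. Probab.} 13 (2008), 1952--1979.
\bibitem{KZs} E. Kosygina and M. P. W. Zerner, Excited random walks: results, methods, open problems, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 105--157.
\bibitem{KOS} G. Kozma, T. Orenshtein and I. Shinkar, Excited random walk with periodic cookies, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 1023--1049.
\bibitem{L} Z. Letterhos, Recurrence/transience criteria for excited random walks with finite-drift cookie stacks, arXiv:2103.05570.
\bibitem{Lo} R. M. Loynes, The stability of a queue with non-independent inter-arrival and service times, \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 497--520.
\bibitem{MPV} T. Mountford, L. P. R. Pimentel and G. Valle, On the speed of the one-dimensional excited random walk in the transient regime, \emph{ALEA} 2 (2006), 279--296.
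\bibitem{T} N. F. Travers, Excited random walk in a Markovian environment, \emph{Electron. J. Probab.} 23 (2018), no. 43, 1--60.
\bibitem{Z} M. P. W. Zerner, Multi-excited random walks on integers, \emph{Probab. Theory Related Fields} 133 (2005), 98--122.
\end{thebibliography}

\end{document}
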